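\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\begin{frontmatter}

\title{Regular electromagnetic mass models admitting conformal motion: rigidity and the exact range of mass, charge and radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider static charged perfect fluid bodies in Einstein-Maxwell theory without assuming any spatial symmetry. If the charge has one sign, a proper conformal motion that preserves the lines of force makes the body spherical and conformally flat, under a mild condition on its surface. A regular sphere of this kind with radius $a$, charge $Q\neq0$, mass $m$ and non-negative density exists if and only if $|Q|<a$ and
$Q^2/a\le m<\frac a9\big(2+6Q^2/a^2+\sqrt{4-3Q^2/a^2}\big)$.
The pressure can also be non-negative if and only if $m\ge|Q|$. The lower edge $m=Q^2/a$ carries an infinite-dimensional family of regular electromagnetic mass models obeying the dominant energy condition. Of the three conditions (1) $p=-\rho$, (2) $\sigma e^{\lambda/2}=\sigma_0$ and (3) $8\pi p-E^2=p_0$ used earlier for such models, only the second survives regularity, and we give its solution in closed form.
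\end{abstract}

\end{frontmatter}

\section{Introduction}

The idea that a charged particle owes all of its mass to its own field goes back to Thomson, Abraham and Lorentz (see \cite{Feynman}). In general relativity it leads to {\it electromagnetic mass} (EMM) models, which are charged fluids whose density, pressure and gravitational mass disappear with the charge. The classical examples obey $p=-\rho$ \cite{Tiwari,Gautreau,Gron}. Ivanov \cite{Ivanov} surveys these and other charged spheres.

A second line of work looks for charged spheres with a conformal Killing vector (CKV), $L_\xi g_{ij}=\psi g_{ij}$ \cite{Herrera,MM}. Ray, Usmani, Rahaman, Kalam and Chakraborty \cite{Ray} asked whether such a sphere can be an EMM model and proposed three solutions. All three are singular at the centre, where $e^\nu\propto r^2$ and $8\pi\rho\sim1/2r^2$. The later anisotropic model of Radinschi et al.\ \cite{Radinschi}, which has a non-static CKV, is also singular.

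The closest general result is due to Maartens, Maharaj and Tupper \cite{MMT}: a static spherical space-time with a regular centre and a non-Killing CKV is conformally flat. Conformally flat charged fluids have been studied in \cite{Banerjee,Wang,Melfo}, and more recently by Hansraj et al.\ \cite{Hansraj}, who exhibit a regular star. Manjonjo, Maharaj and Moopanar \cite{Manjonjo} reduced the spherical equations with a CKV to one free potential. These works take spherical symmetry or conformal flatness as a hypothesis.

Our aim is to derive both properties from the conformal motion (Theorem 1), to determine exactly which masses, charges and radii then occur (Theorem 2), and to find the regular EMM models (Theorem 3). To our knowledge Theorems 1 and 2 are new. We claim no priority for individual exact solutions. Section 2 contains the field equations and the rigidity theorem. Section 3 treats the resulting spheres and the three cases of \cite{Ray}, and Section 4 collects some remarks.

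\section{Einstein-Maxwell field equations for a static body of arbitrary shape}

We put $G=c=1$ and write the metric and the Maxwell field as
\begin{equation}
ds^2=u^{-2}(-dt^2+h),\qquad F=d\phi\wedge dt .
\end{equation}
The function $u>0$, the potential $\phi$ and the optical metric $h$ do not depend on $t$. Unless stated otherwise, $\nabla$, $\Delta$, $\Ric$, $R$ and norms refer to $h$. The field strength is given by $E^2=u^4|d\phi|^2$. For a perfect fluid at rest with density $\rho$, pressure $p$ and charge density $\sigma$, the field equations are
\begin{align}
8\pi\rho+E^2&=\tfrac12Ru^2+2u\Delta u-3|du|^2,\label{tt}\\
\frac{8\pi p+E^2}{u^2}\,h-2u^2d\phi\otimes d\phi
&=\Ric+\frac{2\nabla^2u}{u}+\Big(\frac{3|du|^2}{u^2}-\frac{2\Delta u}{u}-\frac R2\Big)h,\label{ij}\\
\Delta\phi&=-4\pi\sigma u^{-3}.\label{max}
\end{align}
They determine $\rho$, $p$ and $\sigma$, and leave the single condition
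\begin{equation}\label{main}
\nabla^2u+\tfrac12u\,\Ric+u^3d\phi\otimes d\phi=\omega h
\end{equation}
for some function $\omega$.

A {\it body} is a solution that is smooth on a region $B$ diffeomorphic to a closed ball, with $p=0$ on $\partial B$. Its total charge is $Q$. It is {\it isolated} if it has a $C^1$ junction to a static electrovacuum exterior that is smooth up to $\partial B$, has no other boundary, and has a single end, asymptotically flat with $u\to1$ and $\phi\to0$. A {\it closed equipotential} is a closed connected surface on which $\phi$ is constant and $d\phi\ne0$.

Let $\xi=\tau\partial_t+X$ be a vector field in the body, where the function $\tau$ and the spatial field $X$ may depend on all four coordinates. The CKV equations read
\begin{equation}\label{ckv}
\partial_tX=\nabla\tau,\qquad L_Xh=2\tau_t\,h,\qquad \psi=2\tau_t-2X(u)/u .
\end{equation}
Differentiating the second one in $t$ gives
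\begin{equation}\label{tau}
\nabla^2\tau=\tau_{tt}\,h .
\end{equation}
We call $\xi$ {\it proper} if $\psi$ vanishes on no open set. For analytic fields this only means that $\xi$ is not a Killing vector. We say that $\xi$ {\it preserves the lines of force} if $L_\xi F$ is proportional to $F$ wherever $F\ne0$. With $d$ the spatial differential, this means
\begin{equation}\label{inh}
d\tau\wedge d\phi=0,\qquad d(X\phi)\wedge d\phi=0 .
\end{equation}
Every spherically symmetric CKV of a charged sphere has this property, including those of \cite{Ray,Radinschi}.

\medskip\noindent{\bf Theorem 1.} {\it Consider a body with $\sigma\ge0$ and $Q>0$. Suppose that either

(A) $\phi$ is constant on $\partial B$, or

(B) the body is isolated and $\partial B$ is the only closed surface in $B$ on which $p$ vanishes.

If the body admits a proper CKV that preserves the lines of force, then $(B,h)$ is a geodesic ball in a space of constant curvature, and $u$ and $\phi$ are radial. The body is therefore spherical and conformally flat. If it is isolated, its exterior is Reissner-Nordstr\"om.}

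\medskip
Condition (B) holds for any isolated body whose pressure first vanishes at its surface. No equation of state is assumed.

For a one-form $\alpha$ and a symmetric tensor $T$ we write
\begin{align*}
(\alpha\wedge T)(Y,Z,\cdot)&=\alpha(Y)T(Z,\cdot)-\alpha(Z)T(Y,\cdot),\\
(d^\nabla T)(Y,Z,\cdot)&=(\nabla_YT)(Z,\cdot)-(\nabla_ZT)(Y,\cdot).
\end{align*}
In three dimensions, with $P=\Ric-\frac14Rh$, every function $f$ satisfies
\begin{equation}\label{ricci}
d^\nabla(\nabla^2f)=-df\wedge P-P(\nabla f)\wedge h,\qquad
d^\nabla(df\otimes df)=-df\wedge\nabla^2f .
\end{equation}

We also use a standard fact \cite{Tashiro}. If $\nabla^2f=f_1h$, the Ricci identity gives
\begin{equation}\label{conc}
df_1=-\tfrac12\Ric(\nabla f),\qquad df_1\wedge df=0 .
\end{equation}
Thus $(df,f_1)$ obeys a linear homogeneous differential equation along every curve, and $f$ is constant if both vanish at one point. A non-constant $f$ therefore has only finitely many critical points in $B$, and at each of them $f_1\neq0$.

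\subsection{The optical metric inside an equipotential}

\noindent{\bf Lemma 1.} {\it Let $\xi$ be a proper CKV that preserves the lines of force, and let $D\subset B$ be the compact region bounded by a closed equipotential $\Sigma$. Then $h$ has constant curvature on $D$.}

\medskip\noindent{\it Proof.} By (\ref{inh}), $\tau$ and $X\phi$ are constant on $\Sigma$ at each time.

We shall twice use a familiar contraction argument. Suppose that a field $Y$ points outward along $\Sigma$, satisfies $L_Yh=2f_1h$, and leaves a covariant 2-tensor $W$ invariant. The flow $\Phi_s$ of $-Y$ maps $D$ into itself for $s\ge0$, and for $o\in D$
\begin{equation}\label{contr}
|W|(o)=\exp\Big(-2\int_0^sf_1(\Phi_{s'}o)\,ds'\Big)\,|W|(\Phi_so).
\end{equation}
Hence $W(o)=0$ whenever the integral tends to $+\infty$.

{\it (i) Suppose that $f=\tau(t_0,\cdot)$ is non-constant for some $t_0$.} By (\ref{tau}) and its second time derivative, $\nabla^2f=f_1h$, and $\nabla^2f_1$ is also a multiple of $h$. Away from the critical points (\ref{conc}) gives $df_1=-k\,df$, so that $\nabla^2f_1=-dk\otimes df-kf_1h$. This forces $k$ to be constant. Then
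\[
L_{\nabla f}\Ric=-\nabla^2f_1-(\Delta f_1)h=4kf_1h,
\]
so $\nabla f$ leaves $W=\Ric-2kh$ invariant.

Since $d|df|^2=2f_1df$, the norm $|df|$ is constant on $\Sigma$. It is non-zero because the critical points are finite in number. After a change of sign, $\nabla f$ points outward. Every point of $D$ other than a local maximum then flows under $-\nabla f$ to a local minimum, where $f_1>0$. By (\ref{contr}) and continuity, $\Ric=2kh$ on $D$.

In the remaining cases $\tau$ depends on $t$ only. By (\ref{ckv}) and (\ref{tau}), $\tau_t=c$ is constant, $X$ is independent of $t$, and $L_Xh=2ch$. The flux of $X$ through $\Sigma$ is $3c\,{\rm Vol}(D)$. As $X\phi$ is constant on $\Sigma$, the field $X$ is everywhere transverse to $\Sigma$ if $c\ne0$, and tangent to it if $c=0$.

{\it (ii) Suppose that $c\ne0$.} We may take $c>0$. Then (\ref{contr}) with $Y=X$ and $W=\Ric$ shows that $D$ is flat.

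{\it (iii) Suppose that $c=0$.} We show that $\xi$ is not proper. The Killing field $X$ of $h$ is tangent to all closed equipotentials. Its flow $\Phi_s$ therefore preserves $h$ and $\phi$ on a compact collar of $\Sigma$ in which $e=d\phi\ne0$. Applying $d^\nabla$ to (\ref{main}) and using (\ref{ricci}), we get
\begin{equation}\label{integ}
du\wedge(\Ric-6u^2e\otimes e)=u\,d^\nabla\Ric+2u^3d^\nabla(e\otimes e)+\alpha\wedge h
\end{equation}
for some one-form $\alpha$. Each function $u\circ\Phi_s$ solves (\ref{main}) with the same $h$ and $\phi$, so it also satisfies (\ref{integ}), with its own $\alpha$.

Assume that $X(u)\ne0$ at a point $o$ of the collar, say $X(u)>0$, and put $U(s)=u(\Phi_so)$. An isometric flow on a compact space is recurrent, so $U$ returns arbitrarily close to $U(0)$ at arbitrarily large $s$. Hence there is an open interval of values $b$, each of which is taken at some $s_1$ with $U'(s_1)>0$ and at some $s_2$ with $U'(s_2)\le0$.

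Let $v=d(u\circ\Phi_{s_1})-d(u\circ\Phi_{s_2})$ at $o$. Since $v(X)>0=e(X)$, the covectors $v$ and $e$ are independent. Subtracting the two copies of (\ref{integ}) at $o$ gives
\[
v\wedge M_b=\alpha'\wedge h,\qquad M_b=\Ric-6b^2e\otimes e .
\]
Evaluation on two vectors orthogonal to $v$ shows that $\alpha'=c_1v$. Then $v\wedge(M_b-c_1h)=0$, and so $M_b=c_1h+c_2\,v\otimes v$. In particular $M_b$ has a repeated eigenvalue for every $b$ in the interval.

The coefficient $c_2$ can vanish for at most one $b$. Fix a $b$ with $c_2\neq0$. For $b'\ne b$ close to $b$, the tensor
\[
M_{b'}-c_1h=c_2\,v\otimes v+6(b^2-b'^2)\,e\otimes e
\]
has rank two. One eigenvalue is zero, one is small and non-zero, and one is close to $c_2|v|^2$. These are distinct, which is a contradiction. Thus $X(u)=0$ and $\psi=0$ on the collar. \hfill$\square$

\subsection{The shape of the equipotentials}

\noindent{\bf Lemma 2.} {\it Let $h$ have constant curvature $k$ on a collar of a closed equipotential $\Sigma$. Then, on a possibly smaller collar, $h=dx^2+S(x)^2\gamma$ with $\gamma$ a metric on $\Sigma$, and $u$, $\phi$ and $p$ depend on $x$ only.}

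\medskip\noindent{\it Proof.} By (\ref{ricci}), $d^\nabla(\nabla^2u+kuh)=0$. Hence (\ref{main}) gives $d^\nabla(u^3e\otimes e)=d\omega\wedge h$, where $e=d\phi$. Let $n=\nabla\phi/|e|$, and let $Y,Z$ be tangent to a level surface of $\phi$. The purely tangential components, and the components $(n,Y,n)$ and $(n,Y,Z)$, give in turn
\[
Y(\omega)=0,\qquad Y(u^3|e|)=0,\qquad u^3|e|\,\nabla^2\phi(Y,Z)=-n(\omega)\,h(Y,Z).
\]
So the level surfaces are umbilic. Their principal curvature $-(d\omega/d\phi)/(u^3|e|)$ is constant on each of them.

By (\ref{main}) and umbilicity, the intrinsic Hessian of $u$ on a level surface is pure trace. The shape operator $K$ of the foliation obeys
\[
\partial_\phi K=-{\rm Hess}\,L-L(K^2+k),\qquad L=1/|e|,
\]
so the intrinsic Hessian of $L$ is pure trace too. On each surface $L$ is a constant multiple of $u^3$, and ${\rm Hess}\,u^3=3u^2{\rm Hess}\,u+6u\,du\otimes du$. Therefore the tangential part of $du\otimes du$ is pure trace, and it must vanish.

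Thus $u$ and $|e|$ are constant on the level surfaces. These are parallel and umbilic with constant mean curvature, which gives the form of $h$. The $xx$ component of (\ref{ij}) shows that $p=p(x)$. \hfill$\square$

\medskip\noindent{\bf Lemma 3.} {\it Let closed equipotentials $\Sigma_x$, $0\le x<x_*$, lie in a compact set, with $h=dx^2+S(x)^2\gamma$ and $\phi=\phi(x)$. If $S^2|\phi_x|$ is bounded away from zero, then $x_*$ is finite and the $\Sigma_x$ converge to a closed equipotential.}

\medskip\noindent{\it Proof.} Since $|\phi_x|$ is bounded, $S$ is bounded away from zero. Finite volume then makes $x_*$ finite. The sectional curvature $-S_{xx}/S$ is bounded, so $S$ is bounded above. Hence $|\phi_x|$ is bounded away from zero, and the gradient flow of $\phi$ extends to $x_*$. \hfill$\square$

\subsection{Proof of Theorem 1}

{\it Step 1: $\partial B$ is a closed equipotential.} By (\ref{max}), $\phi$ is superharmonic and non-constant. In case (A) the claim is Hopf's boundary lemma.

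In case (B), $\phi$ is positive and attains its global maximum in $B$. It cannot do so on $\partial B$, because Hopf's lemma in the exterior would give $d\phi\ne0$ there. By Sard's theorem there is thus a closed equipotential in the interior of $B$. By the minimum principle, $\phi$ decreases outward across it.

Carry this surface outward through the level surfaces of $\phi$ for as long as they remain closed equipotentials in the interior of $B$. Lemmas 1 and 2 apply to all of them, and their flux $S^2|\phi_x|$ is non-decreasing because $\sigma\ge0$. By Lemma 3 they converge to a closed equipotential. This limit must touch $\partial B$, since otherwise the family could be continued. The pressure is constant on it, hence zero. By (B) the limit is $\partial B$.

{\it Step 2: the interior.} By Lemma 1, $h$ has constant curvature $k$ on all of $B$. By Lemma 2 and the Gauss equation, $\partial B$ is a round sphere. Its collar is isometric to a one-sided collar of a geodesic sphere in the simply connected space form $M_k$. Attach to $B$ the part of $M_k$ on the other side of that sphere. The result is complete and simply connected with curvature $k$, so it is $M_k$. Being compact and bounded by an umbilic sphere, $B$ is a geodesic ball.

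Let $x$ be the distance from its centre. Let $x_0$ be the least radius beyond which $u$ and $\phi$ are radial with $\phi_x\ne0$. If $x_0>0$, Lemma 2 shows that $\phi_x(x_0)=0$. The ball $x\le x_0$ then contains no charge, so $\phi$ is constant on it, and there $\nabla^2u$ is pure trace by (\ref{main}). For any rotation $O$, the function $u\circ O-u$ has pure-trace Hessian on $B$ and vanishes for $x\ge x_0$. It vanishes identically by the remark after (\ref{conc}). So $u$ and $\phi$ are radial.

{\it Step 3: the exterior of an isolated body.} In electrovacuum both $\phi$ and $u^{-2}-\phi^2$ are harmonic for $h$. Both are constant on $\partial B$, so the maximum principle gives the Weyl relation $u^{-2}=1-2b\phi+\phi^2$ with $b$ constant. Put $\hat h=u^{-4}h$, $dV=u^2d\phi$ and $\kappa=b^2-1$. In this step all operators refer to $\hat h$. The standard electrostatic equations \cite{Stephani}
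\[
\Ric=2u^{-2}du\otimes du-2u^2d\phi\otimes d\phi,\qquad {\rm div}(u^2d\phi)=0
\]
become $\Ric=2\kappa\,dV\otimes dV$ and $\Delta V=0$.

Consider the trace-free tensor
\[
\Theta=\nabla^2V-A(V)\big(3\,dV\otimes dV-|dV|^2\hat h\big),\qquad \frac{dA}{dV}+A^2=\kappa .
\]
The surface $\partial B$ is umbilic with constant mean curvature, and $V$ and $|dV|\ne0$ are constant on it. We may therefore choose the initial value of $A$ so that $\Theta=0$ on $\partial B$. From (\ref{ricci}),
\[
d^\nabla\Theta=3A\,dV\wedge\Theta+2A\,\Theta(\nabla V)\wedge\hat h .
\]
Together with ${\rm tr}\,\Theta=0$, this gives $\nabla\Theta=0$ on $\partial B$. Its trace and its divergence give $|\Delta\Theta|\le{\rm const}\,(|\Theta|+|\nabla\Theta|)$. By unique continuation \cite{Aronszajn}, $\Theta=0$ near $\partial B$.

The nearby equipotentials are thus parallel umbilic round spheres. The argument can be restarted from any of them. By Lemma 3, applied to $(\hat h,V)$ with constant flux, the family cannot end at a finite distance. Hence it fills the exterior, which is spherically symmetric and, by Birkhoff's theorem, Reissner-Nordstr\"om. \hfill$\square$

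\medskip
The condition on the lines of force cannot be deleted from Theorem 1. With $\delta$ the Euclidean metric, take the Majumdar-Papapetrou dust $h=u^4\delta$, $\phi=-1/u$, $p=0$, where
\[
u=\frac{1}{\sqrt{1+|{\bf x}|^2}}\Big[1-\frac{x_1^2}{(1+|{\bf x}|^2)^2}\Big]
=1-\tfrac12(3x_1^2+x_2^2+x_3^2)+O(|{\bf x}|^4).
\]
A small level surface of $u$ about the origin bounds a non-spherical body with $\sigma>0$ that satisfies (A). The field $X=(1-|{\bf x}|^2)\partial_3+2x_3x_i\partial_i$ preserves both $(1+|{\bf x}|^2)^{-2}\delta$ and $x_1/(1+|{\bf x}|^2)$, and hence $h$. It is a proper CKV of the space-time, with $\psi=2x_3$.

\section{Regular electromagnetic mass models with conformal motion}

By Theorem 1 we may now write
\[
h=dx^2+S^2d\Omega^2,\qquad S_{xx}=-kS,\quad S(0)=0,\quad S_x(0)=1 .
\]
If a regular body is assumed spherical from the start, the result of \cite{MMT} quoted in Section 1 gives the same form for any non-Killing CKV and any sign of $\sigma$. Put $C=S_x$, so that $C^2+kS^2=1$. Since $S>0$ away from the centre, $C>-1$ on $B$.

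With $y=\int_0^xS\,dx$, equation (\ref{main}) reduces to
\begin{equation}\label{concave}
u_{yy}+u^3\phi_y^2=0 ,
\end{equation}
so $u$ is a concave function of $y$. Introduce the area radius and two further quantities,
\[
r=\frac Su,\qquad z=u\,r_x=C-\frac{S^2u_y}{u},\qquad \epsilon=r^2E^2=\frac{q^2}{r^2},
\]
where $q$ is the enclosed charge. In curvature coordinates $e^{\nu}=u^{-2}$ and $e^{-\lambda}=z^2$. Equations (\ref{tt}), (\ref{ij}) and (\ref{concave}) become
\begin{gather}
S r_x=rz,\qquad S z_x=z^2-1+\epsilon,\qquad S C_x=C^2-1,\label{sys}\\
8\pi r^2\rho=3(1-z^2-\epsilon),\qquad 8\pi r^2p=\epsilon-1+3z^2-2zC.\label{rp}
\end{gather}
Conversely, (\ref{ckv}) shows that every such solution has the spherically symmetric CKV
\begin{equation}\label{xi}
\xi=S(t)C(x)\,\partial_t+C(t)S(x)\,\partial_x,\qquad \psi=2C(t)\,z .
\end{equation}
This vector depends on time, so the static ansatz of \cite{Ray} excludes it.

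Let the subscript $a$ denote values at the surface $r=a$. Up to a rescaling of $t$, the junction to the Reissner-Nordstr\"om exterior of mass $m$ is equivalent to
\begin{equation}\label{junc}
z_a=\sqrt{1-\frac{2m}a+\epsilon_a}>0,\qquad C_a=\frac{3z_a^2-1+\epsilon_a}{2z_a},\qquad \epsilon_a=\frac{Q^2}{a^2}.
\end{equation}
The second equation says that $p_a=0$. We call a solution with (\ref{junc}) and $z>0$ throughout a {\it conformal sphere}. Its CKV (\ref{xi}) is proper. The condition $z>0$ is automatic when $\rho\ge0$, because $Sz_x=-8\pi r^2\rho/3$.

Let $w=(1-z^2)/r^2$, and let a prime denote $d/dr$. From (\ref{sys}), (\ref{rp}) and (\ref{junc}) we obtain
\begin{gather}
w'=-\frac{2E^2}r,\qquad 8\pi\rho=3(w-E^2),\label{w}\\
\rho(r)=\rho_a+\frac3{8\pi}\int_r^a\frac{\epsilon'(\bar r)}{\bar r^2}\,d\bar r,\qquad
m=\frac{4\pi}3\rho_aa^3+\frac{Q^2}a,\label{mass}\\
4\pi S\,\Big(\frac{\rho+p}{u}\Big)_x=-\Big(\frac{q^2}{r^3}\Big)_x .\label{nec}
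\end{gather}
A {\it charge profile} will mean a function $q(r)$ on $[0,a]$, with $q(a)=Q$, such that $q/r^3$ is a smooth function of $r^2$ and $q^2/r^2$ is non-decreasing.

\medskip\noindent{\bf Theorem 2.} {\it Let $Q\neq0$.

(a) A conformal sphere with $\rho\ge0$ and parameters $(m,Q,a)$ exists if and only if $|Q|<a$ and
\begin{equation}\label{range}
\frac{Q^2}{a}\le m<\frac a9\left(2+\frac{6Q^2}{a^2}+\sqrt{4-\frac{3Q^2}{a^2}}\right).
\end{equation}
In that case there is exactly one for each charge profile.

(b) One with both $\rho\ge0$ and $p\ge0$ exists if and only if, in addition, $m\ge|Q|$.}

\medskip\noindent{\it Proof.} (a) By (\ref{rp}) and (\ref{mass}), $\rho_a\ge0$ is equivalent both to $z_a^2\le1-\epsilon_a$ and to $m\ge Q^2/a$. In particular it implies $\epsilon_a<1$. By (\ref{junc}), the condition $C_a>-1$ reads $3z_a^2+2z_a-1+\epsilon_a>0$, that is, $3z_a>\sqrt{4-3\epsilon_a}-1$. Squaring gives the upper bound in (\ref{range}).

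Conversely, assume $|Q|<a$ and (\ref{range}), and define $z_a$ and $C_a$ by (\ref{junc}). Then $-1<C_a\le z_a<1$. Any solution must therefore have $k>0$, and we rescale $t$ so that $k=1$ and $x_a=\arccos C_a$. Given a charge profile, (\ref{w}) forces
\begin{equation}\label{quad1}
w(r)=\frac{1-z_a^2}{a^2}+2\int_r^a\frac{q^2}{\bar r^5}\,d\bar r .
\end{equation}
By (\ref{mass}), $\rho\ge\rho_a\ge0$. Since $(r^2w)'=16\pi r\rho/3\ge0$, we have $z^2=1-r^2w\ge z_a^2>0$. The first equation in (\ref{sys}) now forces
\begin{equation}\label{quad2}
\tan\frac x2=\tan\frac{x_a}2\,\exp\Big(-\int_r^a\frac{d\bar r}{\bar r z}\Big),\qquad u=\frac{\sin x}{r}.
\end{equation}
Here $z$ is a smooth function of $r^2$ with $z(0)=1$. So $x/r$ and $u$ are smooth positive functions of $r^2$, and the centre is regular. The potential follows from $\phi_x=-q/(r^2u^2)$. Equations (\ref{sys}) and (\ref{junc}) hold by construction. This proves existence and uniqueness.

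(b) The function $\zeta=2z-C-1$ vanishes at the centre, and (\ref{sys}) and (\ref{rp}) give
\[
S\zeta_x+(\zeta+2)\zeta=16\pi r^2p .
\]
The integrating factor $\exp\int(\zeta+2)\,dx/S$ tends to zero at the centre, so $p\ge0$ implies $\zeta\ge0$. At the surface $2z_a\zeta_a=(1-z_a)^2-\epsilon_a$. Since $z_a<1$ and $\epsilon_a<1$, this is non-negative exactly when $m\ge|Q|$. (This necessary condition is also implicit in equation (56) of \cite{Ivanov}.)

For sufficiency take $k=1$ and constants $\beta>0$ and $1\le s<2$. Put $T=\tan^2(x/2)$, $\vartheta=\beta T$ and
\[
u=\frac{(1+\vartheta)^{s/2}}{1+T}.
\]
Using $S\,\partial_x=2T\partial_T$, we find from (\ref{sys}) and (\ref{rp}) that
\begin{gather*}
z=1-\frac{s\vartheta}{1+\vartheta},\qquad \epsilon=\frac{s(2-s)\vartheta^2}{(1+\vartheta)^2},\\
8\pi\rho=\tfrac32s\beta(1+\vartheta)^{s-2},\qquad 16\pi p=\frac{(1+\vartheta)^{s-2}}{1+T}\,\Pi(\vartheta),\\
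\Pi(\vartheta)=2-4(s-1)\vartheta-(s-1)(2-s)\vartheta^2-s\beta\,[\,2-(s-1)\vartheta\,].
\end{gather*}
Given $(m,Q,a)$, choose
\[
s=\frac{2(1-z_a)^2}{(1-z_a)^2+\epsilon_a},\qquad \frac{\vartheta_a}{1+\vartheta_a}=\frac{1-z_a}s,\qquad
T_a=\frac{1-C_a}{1+C_a},\qquad\beta=\frac{\vartheta_a}{T_a}.
\]
We have $1\le s<2$ because $m\ge|Q|>0$. We have $(1-z_a)/s<1$ because $m>Q^2/a$. These choices reproduce $z_a$, $\epsilon_a$ and $C_a$, so (\ref{junc}) holds and $\Pi(\vartheta_a)=0$.

The inequality $z_a>0$ means that $(s-1)\vartheta_a<1$. The equation $\Pi(\vartheta_a)=0$ then gives $s\beta\le1$, so that $\Pi(0)\ge0$. Since $\Pi$ is concave, $p\ge0$ throughout. \hfill$\square$

\medskip
Equation (\ref{mass}) splits the density and the mass into two parts. One is quadratic in the charge. The other is that of a neutral Schwarzschild interior of density $\rho_a$, and it remains when the charge is switched off at fixed $a$ and $\rho_a$. We therefore call a conformal sphere with $Q\ne0$ an {\it EMM model} when $\rho_a=0$. The classical models with $p=-\rho$ satisfy this surface condition automatically.

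\medskip\noindent{\bf Theorem 3.} {\it Every EMM model has $m=Q^2/a$ and $\rho+3p\le0$. For $0<|Q|<a$, each charge profile gives exactly one EMM model, and its density is non-negative and non-increasing. If $q^2/r^3$ is non-decreasing, then
\[
-\rho\le p\le-\rho/3 ,
\]
so the dominant energy condition holds. If such a profile is scaled to zero at fixed $a$, then $\rho$, $p$ and $m$ tend to zero.}

\medskip\noindent{\it Proof.} The mass follows from (\ref{mass}). With $z_a^2=1-\epsilon_a$, equation (\ref{junc}) gives $C_a=z_a$, so $u_y=0$ at the surface. By the concavity in (\ref{concave}), $u_y\ge0$ inside, that is, $z\le C$. Hence, by (\ref{rp}),
\[
8\pi r^2(\rho+3p)=6z(z-C)\le0 .
\]
Since $C_a=z_a>-1$, the value $m=Q^2/a$ lies in the range (\ref{range}), and Theorem 2(a) gives existence and uniqueness. The claims about $\rho$ follow from (\ref{mass}).

If $q^2/r^3$ is non-decreasing, (\ref{nec}) shows that $(\rho+p)/u$ is non-increasing. It vanishes at the surface, so $\rho+p\ge0$. Finally, $\rho$ and $m$ are quadratic in $q$, and $|p|\le\rho$. \hfill$\square$

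\medskip
We can now settle the three cases of \cite{Ray} for regular bodies.

\subsection{Case-I: $p=-\rho$}

By (\ref{nec}), $q^2/r^3$ is constant. It vanishes at a regular centre, so $q\equiv0$. Hence no regular charged sphere with $p=-\rho$ admits a non-Killing CKV. Likewise no body with $p=-\rho$, of any shape, satisfies all the hypotheses of Theorem 1. The singularity of the first solution in \cite{Ray} cannot be removed by choosing another CKV.

\subsection{Case-II: $\sigma e^{\lambda/2}=\sigma_0$}

Here $q=Qr^3/a^3$ with $Q=4\pi\sigma_0a^3/3$, and Theorem 3 applies whenever $0<|Q|<a$. Put $v=r^2/a^2$ and $z_a=\sqrt{1-\epsilon_a}$. The quadratures (\ref{quad1}) and (\ref{quad2}) give
\[
e^{-\lambda}=z^2=1-\epsilon_av(2-v),\qquad \tan^2\frac x2=\frac{z_a(1-z_a)\,v}{1+z-\epsilon_av}.
\]
After rescaling $t$ to match the exterior, we have
\begin{gather*}
e^\nu=\frac{z_a(1+z_a)\,[\,1+z-(1-z_a)v\,]^2}{4\,(1+z-\epsilon_av)},\\
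\rho=\frac{4\pi}3\sigma_0^2\,(a^2-r^2),\qquad m=\frac{16\pi^2}9\sigma_0^2a^5 .
\end{gather*}
The pressure is given by (\ref{rp}) with $C=\cos x$, and it lies between $-\rho$ and $-\rho/3$. This is the only regular EMM model with conformal motion for the given $\sigma_0$ and $a$. The whole sphere becomes flat as $\sigma_0\to0$.

\subsection{Case-III: $8\pi p-E^2=p_0$}

By (\ref{rp}), $8\pi p-E^2=-w+2z(z-C)/r^2$. In an EMM model $z\le C$ with equality at the surface, and $w(0)>w(a)$ by (\ref{w}). Therefore
\[
(8\pi p-E^2)\big|_{r=0}\le-w(0)<-w(a)=(8\pi p-E^2)\big|_{r=a}.
\]
This combination cannot be constant, so Case-III contains no regular EMM model with conformal motion.

\section{Concluding remarks}

We have shown that one conformal motion preserving the lines of force makes a static charged body spherical and conformally flat, under the hypotheses of Theorem 1. For isolated bodies of this kind with $\rho\ge0$, the range (\ref{range}) is exact, with $m$ the ADM mass and $4\pi a^2$ the surface area. For EMM models the outcome is as follows.

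{\it Case-I}: the equation of state $p=-\rho$ is incompatible with a regular charged interior.

{\it Case-II}: there is a unique regular model for each $0<|Q|<a$. It belongs to an infinite-dimensional family obeying the dominant energy condition.

{\it Case-III}: no regular EMM model exists.

We close with three comments.

(1) For $Q\to0$ the upper bound in (\ref{range}) becomes Buchdahl's $m/a<4/9$. For charged spheres with non-negative density and radial pressure, $p_r+2p_t\le\rho$, $|Q|\le m$ and $|Q|<a$, Andr\'easson \cite{Andreasson} proved $9m/a\le2+\eta+2\sqrt{1+\eta}$, where $\eta=3Q^2/a^2$. Our bound is $9m/a<2+2\eta+\sqrt{4-\eta}$. It uses the conformal motion in place of the pressure condition. It is strictly smaller for $0<|Q|<a$, because
\[
\big(2\sqrt{1+\eta}-\eta\big)^2-(4-\eta)=\eta\big(\sqrt{1+\eta}-2\big)^2>0 .
\]

(2) Every conformal sphere with $\rho\ge0$ has $a\ge Q^2/m$, with equality exactly for the EMM models. For the charge and mass of the electron, these models exist and have the classical radius $2.82\times10^{-13}$ cm, whatever the charge profile. The radius $10^{-16}$ cm used in \cite{Ray} requires negative density, in agreement with Bonnor and Cooperstock \cite{Bonnor}.

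(3) The upper bound in (\ref{range}) is sharp under $\rho\ge0$ and $p\ge0$. We do not claim that it remains sharp if $p\le\rho$ is also imposed. Rotation and dynamical stability have not been considered.

\begin{thebibliography}{99}
\bibitem{Feynman} R.P. Feynman, R.B. Leighton and M. Sands, {\it The Feynman Lectures on Physics}, Vol.~II (Addison-Wesley, 1964), Ch.~28.
\bibitem{Tiwari} R.N. Tiwari, J.R. Rao and R.R. Kanakamedala, Phys. Rev. D 30 (1984) 489.
\bibitem{Gautreau} R. Gautreau, Phys. Rev. D 31 (1985) 1860.
\bibitem{Gron} {\O}. Gr{\o}n, Phys. Rev. D 31 (1985) 2129.
\bibitem{Ivanov} B.V. Ivanov, Phys. Rev. D 65 (2002) 104001, arXiv:gr-qc/0203070.
\bibitem{Herrera} L. Herrera and J. Ponce de Le\'on, J. Math. Phys. 26 (1985) 2302.
\bibitem{MM} R. Maartens and M.S. Maharaj, J. Math. Phys. 31 (1990) 151.
\bibitem{Ray} S. Ray, A.A. Usmani, F. Rahaman, M. Kalam and K. Chakraborty, Indian J. Phys. 82 (2008) 1191, arXiv:0806.3568.
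\bibitem{Radinschi} I. Radinschi, F. Rahaman, M. Kalam and K. Chakraborty, arXiv:0812.1311.
\bibitem{MMT} R. Maartens, S.D. Maharaj and B.O.J. Tupper, Class. Quantum Grav. 12 (1995) 2577; addendum, 13 (1996) 317.
\bibitem{Banerjee} A. Banerjee and N.O. Santos, J. Math. Phys. 22 (1981) 824.
\bibitem{Wang} X. Wang, Gen. Relativ. Gravit. 19 (1987) 729.
\bibitem{Melfo} A. Melfo and H. Rago, Astrophys. Space Sci. 193 (1992) 9.
\bibitem{Hansraj} S. Hansraj, C. Hansraj, A. Errehymy and L. Moodly, {\it Can charged stars be singularity-free?}, Fortschritte der Physik.
\bibitem{Manjonjo} A.M. Manjonjo, S.D. Maharaj and S. Moopanar, Eur. Phys. J. Plus 132 (2017) 62.
\bibitem{Tashiro} Y. Tashiro, Trans. Amer. Math. Soc. 117 (1965) 251.
\bibitem{Stephani} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003), Ch.~18.
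\bibitem{Aronszajn} N. Aronszajn, J. Math. Pures Appl. 36 (1957) 235.
\bibitem{Andreasson} H. Andr\'easson, Commun. Math. Phys. 288 (2009) 715, arXiv:0804.1882.
\bibitem{Bonnor} W.B. Bonnor and F.I. Cooperstock, Phys. Lett. A 139 (1989) 442.
\end{thebibliography}

\end{document}
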